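\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic,hyperref}

\newcommand\bits{\{0,1\}}
\newcommand\eps{\varepsilon}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cH{\mathcal{H}}
\newcommand\cA{\mathcal{A}}
\newcommand\E{\mathbb{E}}
\newcommand\poly{\mathrm{poly}}
\newcommand\Cov{\mathrm{Cov}}
\newcommand\Var{\mathrm{Var}}
\newcommand\cl{\mathrm{cl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Privately Releasing Marginals on\\ Nearly Minimal Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A differentially private algorithm needs about $\sqrt d$ records to answer marginal queries on $d$ binary attributes to within $\pm .01$, and about that many suffice in time $2^{O(d)}$. We ask how much time is needed at this database size.

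We give an algorithm that answers any given set $\cQ$ of $k$-way marginals from $n=d^{.51}\,\mathrm{polylog}|\cQ|$ records. Up to a factor $\poly(n,|\cQ|)$, its running time is
\[
\min\Big\{\exp\big(d^{1-\Omega(1/\log^7k)}\big),\ \exp\big(d/2^{\Omega(\log^{1/8}d)}\big)\Big\}.
\]
The previous bounds were $\exp(d^{1-\Omega(1/\sqrt k)})$ and $\exp(d/\log^{.99}d)$, and the first of them is optimal for the method of low-weight polynomial approximation. We also show that, under a sparse learning-parity-with-noise assumption, polynomial time does not suffice. This holds for error $.01$, for $d^{.55}$ records and for an explicit list of at most $d^2$ marginals, with no requirement that the output be synthetic data.
\end{abstract}

\section{Introduction}

Suppose that a curator holds a database $D\in(\bits^d)^n$, with one row of $d$ binary attributes for each of $n$ people, and wants to publish statistics about it under \emph{differential privacy}~\cite{DMNS}. The statistics most often requested are \emph{marginals}~\cite{BCDKMT}. A $k$-way marginal prescribes values for at most $k$ attributes and reports the fraction of rows that have them. We call a set $\cQ$ of marginals a \emph{workload}, and we want to answer every query in it up to a small constant error.

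The amount of data needed for this task is well understood. Independent noise requires about $\sqrt{|\cQ|}$ rows. Private multiplicative weights~\cite{HR}, following Blum, Ligett and Roth~\cite{BLR}, needs only about $\sqrt d\log|\cQ|$ rows, and $\tilde\Omega(\sqrt d)$ rows are necessary already for $1$-way marginals~\cite{BUV}. However, private multiplicative weights takes time $2^d$.

Thaler, Ullman and Vadhan~\cite{TUV} reduced the time for $k$-way marginals to $d^{O(\sqrt k)}$ by approximating disjunctions with polynomials of low degree. The price is a database of $d^{O(\sqrt k)}$ rows. The algorithm of Dwork, Nikolov and Talwar~\cite{DNT} likewise needs a power of $d$ that grows with $k$. Since data is often harder to obtain than computing time, Chandrasekaran, Thaler, Ullman and Wan~\cite{CTUW} asked for the fastest algorithm that keeps the database close to its minimum size. With about $d^{.51}\log|\cQ|$ rows they obtained time
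\[
\min\big\{\exp(d^{1-\Omega(1/\sqrt k)}),\ \exp(d/\log^{.99}d)\big\}
\]
per query. They also showed that polynomials go no further: for $k=o(\log d)$, any polynomial of weight $\poly(d)$ that approximates OR on the inputs with at most $k$ ones has degree $d^{1-O(1/\sqrt k)}$. We know of no later improvement to these running times for worst-case error.

In this paper we pass that barrier, replacing $\sqrt k$ by a power of $\log k$. We also give evidence that the running time cannot be made polynomial.

\subsection{Our Results and Techniques}

In the first two theorems $\eps\in(0,1]$, $\delta\in(0,1/2]$ and $|\cQ|\ge2$. Logarithms are to base $2$.

\begin{theorem}[Releasing $k$-Way Marginals]\label{thm:kway}
For all $\alpha,\eta\in(0,1)$ there is $c>0$ such that the following holds for all sufficiently large $d$ and all $k\ge2$. There is an $(\eps,\delta)$-differentially private sanitizer that takes $D\in(\bits^d)^n$ and a workload $\cQ$ of $k$-way marginals, runs in time
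\[
\poly(n,|\cQ|)\cdot\exp\big(d^{1-c/\log^7k}\big),
\]
and with probability at least $1-2^{-d}$ answers every query in $\cQ$ to within $\pm\alpha$, provided that
\[
n\ \ge\ d^{1/2+\eta}(\log|\cQ|)^{3/2}\sqrt{\log(1/\delta)}\,/\,\eps .
\]
If $n\ge d^{1+\eta}(\log|\cQ|)^2/\eps$, it is $\eps$-differentially private.
\end{theorem}

Thus all $k$-way marginals can be released from about $k^{3/2}d^{.51}$ rows. When the order of the marginals is unrestricted, we divide the exponent $d$ by a quantity that exceeds every power of $\log d$.

\begin{theorem}[Releasing Arbitrary Marginals]\label{thm:all}
The privacy and accuracy guarantees of Theorem~\ref{thm:kway} can be achieved for every workload of marginals in time
\[
\poly(n,|\cQ|)\cdot\exp\big(d/2^{c\log^{1/8}d}\big).
\]
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
Paper & Running Time & Database Size & Online?\\
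\hline
\cite{HR} & $2^{O(d)}$ & $\tilde O(\sqrt d\log|\cQ|)$ & Y\\
\cite{TUV} & $d^{O(\sqrt k)}$ & $d^{O(\sqrt k)}$ & Y\\
\cite{DNT} & $d^{O(k)}$ & $\tilde O(d^{\lceil k/2\rceil/2})$ & Y\\
\cite{CTUW} & $\exp(d^{1-\Omega(1/\sqrt k)})$ & $O(d^{.51}\log|\cQ|)$ & Y\\
\cite{CTUW} & $\exp(d/\log^{.99}d)$ & $O(d^{.51}\log|\cQ|)$ & Y\\
Theorem~\ref{thm:kway} & $\exp(d^{1-\Omega(1/\log^7k)})$ & $O(d^{.51}\log^{3/2}|\cQ|)$ & N\\
Theorem~\ref{thm:all} & $\exp(d/2^{\Omega(\log^{1/8}d)})$ & $O(d^{.51}\log^{3/2}|\cQ|)$ & N\\
\hline
\end{tabular}
\caption{Answering a workload $\cQ$ of $k$-way marginals with worst-case error $.01$. Privacy parameters, and factors $\poly(n,|\cQ|)$ in the running time, are omitted. An online algorithm does not need to know $\cQ$ in advance.}
\end{table}

Our lower bound assumes that $N^a$ noisy parities, each involving $\ell$ out of $N$ secret bits, can be pseudorandom. This is conjectured for every $a<\ell/2$; see Definition~\ref{def:lpn}.

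\begin{theorem}[Hardness on Small Databases]\label{thm:hard}
Assume $(\ell,a)$-sparse LPN and let $\theta<a/(a+2)$. No polynomial-time $(O(1),o(1/n))$-differentially private sanitizer answers every workload of at most $d^2$ marginals to within $\pm2^{-\ell}/3$, with probability $.99$, whenever $n\ge d^\theta$. Under the subexponential form of the assumption, such a sanitizer needs time $2^{d^{\Omega(1)}}$.
\end{theorem}

Taking $\ell=5$ and $a=2.49$ rules out error $.01$ on $d^{.55}$ rows. So the guarantee of~\cite{CTUW} and of Theorem~\ref{thm:all} cannot be met in polynomial time. These results do not determine the optimal running time, and they do not decide whether error $.01$ is achievable in polynomial time on larger databases of polynomial size. Section~\ref{sec:limits} discusses what remains.

\paragraph{Techniques.}
The algorithms of~\cite{TUV,CTUW} express every row in one fixed basis of functions. We instead search over \emph{pseudo-distributions}, which are consistent systems of distributions on all sets of $L\ll d$ attributes. Linear programming optimizes over them in time $d^{O(L)}$. Convex relaxations were brought to this problem in~\cite{DNT}. The danger is that a relaxation has too many degrees of freedom to be learned from a small database. Our main technical result, Theorem~\ref{thm:sketch}, says that this does not happen: all the $k$-way marginals of a pseudo-distribution can be recovered, up to $\pm\alpha$, from $d^{1+\eta}$ bits. For a true distribution this follows by storing a few random rows. A pseudo-distribution has no rows to sample, so a different argument is needed.

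A marginal is the probability that none of $k$ events occurs. If these events were independent, then either the answer would be near $0$, or the expected number of occurrences would be bounded and a few terms of inclusion--exclusion would suffice. Conditioning on a small fraction of the attributes makes most pairs of events nearly independent. The remaining dependencies still matter, because events that occur in rare large clusters can make the expected number of occurrences huge while the answer is far from $0$.

We therefore rewrite the union in terms of new events, each depending on a somewhat larger neighborhood of one attribute. One rewriting reduces the expected number of occurrences from $\mu$ to $2\mu^{3/4}$, except in cases where a second-moment bound certifies that the answer is small. After $O(\log\log k)$ rewritings the expectation is constant. Inclusion--exclusion then expresses the marginal through the distributions on only $d^{\eta}$ sets of attributes. These are true distributions, so we can store samples from them. The sets depend on the pseudo-distribution, which is why the lower bound of~\cite{CTUW} does not apply.

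Several ingredients come from earlier work. The conditioning step is a variant of the pinning lemma of~\cite{Montanari,BRS,RT}. Counting one representative of each cluster is the declumping idea from Poisson approximation~\cite{Aldous}. Our sanitizer is the DualQuery algorithm of Gaboardi et al.~\cite{GGHRW}, a relative of boosting for queries~\cite{DRV}, run over a relaxation. To shorten long queries we guess examples and delete their coordinates, as Diakonikolas, Kane and Ren~\cite{DKR} do for agnostic learning.

Theorem~\ref{thm:hard} follows the plan of Ullman~\cite{Ullman}, who encrypted a fingerprinting code to prove hardness for arbitrary counting queries and for circuits of depth $6$. We show that a single marginal can do the decryption, at the cost of longer rows and a smaller constant error. Local predicates are expanded into conjunctions in a similar spirit in hardness results for learning~\cite{DV}.

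\paragraph{On Synthetic Data.}
Ullman and Vadhan~\cite{UV} showed, under strong cryptographic assumptions, that a private synthetic database preserving marginals of constant order cannot be produced in time $\exp(d^{1-\Omega(1)})$. For constant $k$ our sanitizer outputs a local substitute. Its answers come from a single pseudo-distribution, so on every set of $L$ attributes they are the marginals of a true distribution.

\section{Preliminaries}

\subsection{Differentially Private Sanitizers}

A \emph{sanitizer} $\cA$ takes a database $D=(x^{(1)},\dots,x^{(n)})$ and a public workload $\cQ$, and outputs a number for each query. The true answer to $q\colon\bits^d\to\bits$ is $q(D)=\frac1n\sum_iq(x^{(i)})$.

\begin{definition}[Differential Privacy~\cite{DMNS}]
The sanitizer $\cA$ is \emph{$(\eps,\delta)$-differentially private} if
$\Pr[\cA(D,\cQ)\in Y]\le e^\eps\Pr[\cA(D',\cQ)\in Y]+\delta$
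for every workload $\cQ$, every event $Y$, and all $D,D'$ that differ in one row. We omit $\delta$ when it is $0$.
\end{definition}

\begin{definition}[Accuracy]
The sanitizer $\cA$ is \emph{$(\alpha,\beta)$-accurate} if, on every database, with probability at least $1-\beta$ all its answers are within $\alpha$ of the true ones.
\end{definition}

\begin{lemma}[Composition~\cite{DMNS,DRV}]\label{lem:comp}
An adaptive sequence of $M$ algorithms, each $\eps_0$-differentially private, is $M\eps_0$-differentially private. For every $\delta>0$ it is also $(\eps',\delta)$-differentially private, where $\eps'=\eps_0\sqrt{2M\ln(1/\delta)}+M\eps_0(e^{\eps_0}-1)$.
\end{lemma}

For $\eps\le1$ and $\delta\le1/2$, this gives $\eps'\le\eps$ whenever $\eps_0\le\eps/(4\sqrt{M\ln(1/\delta)})$.

\subsection{Query Function Families}

Append to each row the complements of its bits. This doubles $d$, which affects only the constants in our theorems, and it puts every $k$-way marginal in the form
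\[
q_S(x)=\prod_{v\in S}(1-x_v),\qquad S\subseteq[d],\ |S|\le k .
\]
From now on a workload is a collection of sets $S$. As in~\cite{GHRU,TUV}, we regard a row $x$ as the function $S\mapsto q_S(x)$. We will replace these functions by a family that is easier to search and is not much larger.

\begin{definition}[Sketches and Optimizers]
Let $\cH$ be a family of functions $h\colon\cQ\to[0,1]$. It has \emph{$\alpha$-sketches of length $s$} if there are at most $2^s$ functions $\cQ\to[0,1]$ such that every $h\in\cH$ is within $\alpha$ of one of them on all of $\cQ$.

An \emph{optimizer} for $\cH$ takes pairs $(\sigma_1,S_1),\dots,(\sigma_m,S_m)\in\{\pm1\}\times\cQ$ and returns the table of some $h\in\cH$ with
\[
\sum_i\sigma_ih(S_i)\ \ge\ \max_{x\in\bits^d}\sum_i\sigma_iq_{S_i}(x).
\]
\end{definition}

\subsection{Pseudo-Distributions}

\begin{definition}[Pseudo-Distribution~\cite{SA}]
A \emph{pseudo-distribution $\pi$ of level $L$} assigns a probability distribution on $\bits^A$ to each $A\subseteq[d]$ with $|A|\le L$, in such a way that the distribution for $A$ projects to the distribution for each subset of $A$. We write $\pi(S)$ for the probability that $x_S$ is all zero.
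\end{definition}

The pseudo-distributions of level $L$ form a polytope with $d^{O(L)}$ variables and constraints, and $\pi(S)$ is a linear function on it. Any expectation, entropy $H$ or mutual information $I$ that involves at most $L$ coordinates is well defined and obeys the usual rules. We condition only on values of positive probability.

\begin{fact}\label{fact:pinsker}
Suppose that $|A\cup B\cup P|\le L$ and $I(x_A;x_B\mid x_P)\le\gamma^2$. If $f$ and $f'$ are $[0,1]$-valued functions of $x_{A\cup P}$ and $x_{B\cup P}$ respectively, then $\E\,|\Cov(f,f'\mid x_P)|\le\gamma$.
\end{fact}

Indeed, given $x_P$, the covariance is bounded in absolute value by the statistical distance between the law of $(x_A,x_B)$ and the product of its two marginals. Pinsker's and Jensen's inequalities bound the average of this distance by $\gamma$.

\section{From Sketches to Data Release Algorithms}

In this section we show that short sketches and an optimizer together yield a sanitizer. The sketches appear only in the analysis and never have to be computed.

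\begin{theorem}[Releasing a Sketchable Family]\label{thm:release}
Let $\alpha,\beta\in(0,1)$. Suppose that $\cH$ has $\alpha$-sketches of length $s$ and has an optimizer. Put
\[
T=\lceil\ln(2|\cQ|)/\alpha^2\rceil,\qquad m=\lceil2(s+1+\ln(T/\beta))/\alpha^2\rceil .
\]
Then there is a sanitizer that
\begin{enumerate}
\item is $(\eps,\delta)$-differentially private if $n\ge8\alpha T\sqrt{mT\ln(1/\delta)}/\eps$, where $\eps\le1$ and $\delta\le1/2$, and is $\eps$-differentially private if $n\ge2\alpha mT^2/\eps$;
\item calls the optimizer $T$ times on $m$ pairs, and otherwise takes time $\poly(n,d,m,T,|\cQ|)$;
\item is $(6\alpha,\beta)$-accurate.
\end{enumerate}
\end{theorem}

\begin{proof}
The sanitizer is shown in the box. As is customary, we assume that exponential weights can be sampled exactly.

\begin{algorithm}[ht]
The Sanitizer $\cA$
\begin{algorithmic}
\STATE \textbf{Input:} a database $D$ and a workload $\cQ$.
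\FOR{$j=1,\dots,T$}
\STATE Let $w_j(\sigma,S)$ be proportional to $\exp\big(\alpha\sigma\sum_{i<j}(q_S(D)-h_i(S))\big)$ on $\{\pm1\}\times\cQ$.
\STATE Draw $m$ independent pairs from $w_j$, and let $h_j$ be the output of the optimizer on them.
\ENDFOR
\STATE \textbf{Output:} $\frac1T\sum_jh_j(S)$ for each $S\in\cQ$.
\end{algorithmic}
\end{algorithm}

\paragraph{Privacy.}
Fix the earlier samples, and hence the earlier functions $h_i$. Changing one row changes each exponent by at most $\alpha T/n$. So each draw is $(2\alpha T/n)$-differentially private. The output is a function of the $mT$ draws, and Lemma~\ref{lem:comp} gives Part 1.

\paragraph{Efficiency.}
Each round computes $2|\cQ|$ weights, draws $m$ samples and makes one call to the optimizer. This gives Part 2.

\paragraph{Accuracy.}
In round $j$ write $\E$ for expectation under $w_j$ and $\hat\E$ for the sample average. By Hoeffding's inequality, except with probability $(2^s+1)e^{-m\alpha^2/2}\le\beta/T$, we have $\E[\sigma q_S(D)]\le\hat\E[\sigma q_S(D)]+\alpha$, and also $\hat\E[\sigma f(S)]\le\E[\sigma f(S)]+\alpha$ for every sketch $f$. The function $S\mapsto q_S(D)$ is an average of functions $S\mapsto q_S(x)$, and $h_j$ is within $\alpha$ of a sketch. Therefore
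\[
\E[\sigma q_S(D)]\le\hat\E[\sigma h_j(S)]+\alpha\le\E[\sigma h_j(S)]+4\alpha .
\]
Suppose this holds in every round. Since $e^z\le1+z+z^2$ for $|z|\le1$, the sum of the unnormalized weights grows by a factor of at most $1+5\alpha^2$ per round. It starts at $2|\cQ|$. Hence every pair $(\sigma,S)$ satisfies
\[
\alpha\sigma\sum_{j\le T}(q_S(D)-h_j(S))\le\ln(2|\cQ|)+5\alpha^2T\le6\alpha^2T,
\]
which is Part 3.
\end{proof}

\section{Sketching Pseudo-Distributions}

\begin{theorem}[Sketching Pseudo-Distributions]\label{thm:sketch}
For every $\alpha\in(0,1)$ there is a constant $C$ with the following property. Let $k\ge2$ and $\kappa\ge2$, and suppose that
\[
\Gamma:=(\kappa k)^{C\log^7k}\le d\qquad\text{and}\qquad L\ge6d\log k/\kappa .
\]
Then the functions $S\mapsto\pi(S)$ on sets of size at most $k$, where $\pi$ ranges over the pseudo-distributions of level $L$, have $\alpha$-sketches of length $\Gamma d\log^2d$.
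\end{theorem}

Throughout this section $\pi$, $k$ and $\kappa$ are fixed, and $S$ denotes a set of size at most $k$.

We will need to count the functions whose expectations a sketch preserves. A \emph{gate} is an AND or an OR of any number of inputs and earlier gates, each possibly negated. A \emph{test on $S$} is a function of $x_S$ computed with at most $4k^2$ gates. Over all $S$ there are $2^{O(k^4\log d)}$ tests. Given a list of subsets of $[d]$, a function of $x_S$ is \emph{$w$-simple} for the list if it equals $\sum_ic_if_i$, where $\sum_i|c_i|\le w$ and each $f_i$ is a test on $S$ that depends only on coordinates in one of the listed sets.

\subsection{Limiting Dependence by Conditioning}

\begin{lemma}[Pinning]\label{lem:pin}
Let $J(1),\dots,J(d)\subseteq[d]$ have size at most $g$, and let $|P_0|\le L-g$. There is a set $P\supseteq P_0$ with $|P|\le|P_0|+d/\kappa$ such that, for every $\gamma>0$ and every $X$ with $|P|+|X|+g\le L$, the set
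\[
\cl_\gamma(X)=\{u\in[d]:I(x_{J(u)};x_X\mid x_P)>\gamma^2\}
\]
has at most $\kappa g|X|/\gamma^2$ elements.
\end{lemma}

\begin{proof}
Among the sets $P\supseteq P_0$ of size at most $L-g$, choose one that minimizes
\[
\sum_uH(x_{J(u)}\mid x_P)+\kappa g\,|P\setminus P_0| .
\]
The value at $P_0$ is at most $dg$, so $|P\setminus P_0|\le d/\kappa$. Comparing $P$ with $P\cup X$ gives $\sum_uI(x_{J(u)};x_X\mid x_P)\le\kappa g|X|$, and the bound follows.
\end{proof}

Note that $\cl_\gamma(X)$ is increasing in $X$, and that $u\in\cl_\gamma(J(v))$ if and only if $v\in\cl_\gamma(J(u))$.

\subsection{Removing Clusters}

The next definition records a way of rewriting every disjunction $1-q_S$. The sets $P$ and $J(v)$ are the same for all $S$. This is what will make the sketch short.

\begin{definition}[Cover]
A \emph{cover of depth $i$ and size $g$} consists of a set $P$ and sets $J(1),\dots,J(d)$ of size at most $g$, together with one of the following for each $S$ and each value $\xi$ of $x_P$.
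\begin{itemize}
\item The pair $(S,\xi)$ is \emph{open}. Then we are given functions $E_v\colon\bits^S\to\bits$ for $v\in S$, jointly computed with at most $ik$ gates. Each $E_v$ depends only on coordinates in $J(v)$, and $\bigvee_{v\in S}E_v=1-q_S$ on all of $\bits^S$.
\item The pair $(S,\xi)$ is \emph{closed}. Then we are given a function $U\ge q_S$ on $\bits^S$ that is $(k+1)^2$-simple for the list of sets $J(u)\cup J(v)$.
\end{itemize}
Put $E_v=0$ for closed pairs and $U=0$ for open pairs, so that $E_v$ and $U$ are random variables determined by $x_{P\cup S}$. The cover has \emph{mass} $\mu$ and \emph{loss} $e$ if $\E\sum_{v\in S}E_v\le\mu$ and $\E\,U\le e$ for every $S$.
\end{definition}

Taking $P=\emptyset$, $J(v)=\{v\}$ and $E_v=x_v$ gives a cover of depth $0$, size $1$, mass $k$ and loss $0$. Put $b=2\kappa k^4$.

\begin{lemma}[Reducing the Mass]\label{lem:shrink}
Suppose there is a cover of depth $i<3k$, size $g$, mass $\mu\ge16$ and loss $e$. Suppose also that $b^6g^7\le d/\kappa$ and $|P|+4d/\kappa\le L$. Then there is a cover of depth $i+1$, size $b^6g^7$, mass $2\mu^{3/4}$ and loss $e+2\mu^{-1/4}$, which adds at most $2d/\kappa$ coordinates to $P$.
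\end{lemma}

\begin{proof}
Let $\gamma=1/k^2$ and $\tau=\mu^{1/4}$. We apply Lemma~\ref{lem:pin} twice. The hypotheses ensure that every quantity below involves at most $L$ coordinates.

\paragraph{Neighborhoods.}
First apply the lemma to the sets $J(v)$, obtaining $P_1\supseteq P$. Define
\[
N_1(v)=\{v\}\cup\cl_\gamma(J(v)),\qquad J'(v)=\bigcup_{u\in N_1(v)}J(u).
\]
Then $|N_1(v)|\le bg^2$ and $|J'(v)|\le bg^3$. Next apply the lemma to the sets $J'(v)$, obtaining $P_2\supseteq P_1$. Using the operator $\cl_\gamma$ from this second application, define
\[
N_2(v)=\{v\}\cup\cl_\gamma(J'(v)),\qquad J''(v)=\bigcup_{u\in N_1(v)\cup N_2(v)}J(u).
\]
Then $|N_2(v)|\le b^3g^6$ and $|J''(v)|\le2b^3g^7\le b^6g^7$. The new cover uses $P_2$ and $J''$. Since $J(v)\subseteq J'(v)\subseteq J''(v)$, a closed pair can stay closed, with the same $U$, for every extension of $\xi$.

\paragraph{New events.}
Fix $S$ and a value of $x_{P_1}$ that extends an open pair. Let $p_v=\E[E_v\mid x_{P_1}]$. Start with $A=S$. While some $v\in S$ satisfies $\sum_{u\in A\cap N_2(v)}p_u\ge\tau$, call the least such $v$ a \emph{center}, set
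\[
E'_v=\bigvee_{u\in A\cap N_2(v)}E_u,
\]
and delete $N_2(v)$ from $A$. No element is a center twice, no center remains in $A$, and there are at most $\sum_vp_v/\tau$ centers. At the end,
\begin{equation}\label{eq:light}
\sum_{u\in A\cap N_2(v)}p_u<\tau\qquad\text{for all }v\in S .
\end{equation}
For each $v$ in the final set $A$, let
\[
E'_v=Y_v:=E_v\wedge\bigwedge_{u\in A\cap N_1(v),\ u<v}\neg E_u .
\]
For the remaining $v\in S$ let $E'_v=0$. Each $E'_v$ costs one gate and depends only on $J''(v)$. If some $E_v$ with $v\in A$ equals $1$, then the least such $v$ has $Y_v=1$. Hence $\bigvee E'_v=\bigvee E_v$.

\paragraph{Variance.}
Put $Y_v=0$ if $v\notin A$ or if the pair was already closed, and let $Z=\sum_{v\in S}Y_v$. Each $Y_v$ is a function of $x_{P_1\cup J'(v)}$. We bound
\[
\E\,\Var(Z\mid x_{P_2})=\sum_{u,v\in S}\E\,\Cov(Y_u,Y_v\mid x_{P_2})
\]
by dividing the pairs $(u,v)$ into four classes. In the first three we use $\E\,\Cov(Y_u,Y_v\mid x_{P_2})\le\E[Y_uY_v]$.
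\begin{enumerate}
\item The pairs with $u=v$ contribute at most $\E Z\le\mu$.
\item If $u\in N_1(v)\setminus\{v\}$, then $Y_uY_v=0$, because the relation $N_1$ is symmetric.
\item If $u\in N_2(v)\setminus N_1(v)$, then
\[
\E[Y_uY_v\mid x_{P_1}]\le\mathbf 1_{u,v\in A}\,p_up_v+|\Cov(E_u,E_v\mid x_{P_1})| .
\]
By \eqref{eq:light} and Fact~\ref{fact:pinsker} for $P_1$, these pairs contribute at most $\mu\tau+k^2\gamma$.
\item All other pairs have $u\notin N_2(v)$. By Fact~\ref{fact:pinsker} for $P_2$, they contribute at most $k^2\gamma$.
\end{enumerate}
The third case bounds an unconditional expectation, so the independence obtained from $P_1$ does not have to survive the second conditioning. Altogether,
\[
\E\,\Var(Z\mid x_{P_2})\le\mu+\mu\tau+2\le2\mu^{5/4}.
\]

\paragraph{Closing pairs.}
Let $M=\E[Z\mid x_{P_2}]$. If $M\ge\mu^{3/4}$, close the pair with $U=(1-Z/M)^2$. This function is at least $q_S$, since $q_S=1$ forces $Z=0$. Expanding the square shows that it is $(k+1)^2$-simple. Its conditional expectation is $\Var(Z\mid x_{P_2})/M^2$, so the loss grows by at most $2\mu^{5/4}/\mu^{3/2}=2\mu^{-1/4}$.

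Otherwise leave the pair open, with the events $E'_v$. The centers contribute at most $\mu/\tau=\mu^{3/4}$ to the new mass, and the events $Y_v$ contribute at most $\mu^{3/4}$.
\end{proof}

\subsection{Sandwiching a Marginal}

\begin{lemma}[Sandwiching]\label{lem:sandwich}
For every $\alpha\in(0,1)$ there are constants $t$ and $C$ such that the following holds under the hypotheses of Theorem~\ref{thm:sketch}. There are a set $P$ with $|P|+k\le L$ and a list of at most $\Gamma$ \emph{regions} $R\subseteq[d]$, each with $|P\cup R|\le L$. For every $S$ and every value $\xi$ of $x_P$ there are functions $F^-_{S,\xi}$ and $F^+_{S,\xi}$, both $(k+1)^t$-simple for this list, such that
\[
F^-_{S,\xi}\le q_S\le F^+_{S,\xi}\ \text{ on }\bits^S,\qquad\text{and}\qquad\E\big[F^+_{S,x_P}(x_S)-F^-_{S,x_P}(x_S)\big]\le\alpha .
\]
\end{lemma}

\begin{proof}
Let $r\ge0$ be the least integer with $(4/3)^r\ge\log k$. Since $(4/3)^7>7$ and $(4/3)^j\ge1+j/3$, we have
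\[
7^r\le7\log^7k\qquad\text{and}\qquad2r+4\le6\log k .
\]
Set $\nu=(8/\alpha)^4$ and $\Lambda=128\nu/\alpha$, and fix $t\ge2$ with $\Lambda^t/t!\le\alpha/8$. Set
\[
g=b^{7^r-1},\qquad\gamma=\frac{\alpha}{8tk^t},\qquad B=\lceil4t\kappa^2g^3/\gamma^2\rceil .
\]
As $b\le(\kappa k)^5$, we can choose $C$, depending only on $\alpha$, so that $B^t\le\Gamma\le d$. In particular $g$ and $k$ are at most $d/\kappa$. Also $L\ge(2r+4)d/\kappa$.

\paragraph{A cover of constant mass.}
Let $\mu_i=16\nu^{(4/3)^{r-i}}$. Then $\mu_0\ge k$ and $\mu_{i+1}=2\mu_i^{3/4}$. Apply Lemma~\ref{lem:shrink} $r$ times to the cover of depth $0$. After $i$ applications the size is $b^{7^i-1}$ and $|P|\le2id/\kappa$, so its hypotheses hold each time. The final cover has size $g$ and mass $16\nu$. Since $\nu\ge2^{12}$, its loss is at most
\[
\sum_{j=1}^r\nu^{-(4/3)^j/4}\le\nu^{-1/4}\sum_{j\ge1}\nu^{-j/12}\le\alpha/8 .
\]
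Apply Lemma~\ref{lem:pin} once more, to the sets $J(v)$ of this cover, and call the enlarged set $P$. Thus $|P|\le(2r+1)d/\kappa$. Each pair $(S,\xi)$ inherits its status and its functions from the restriction of $\xi$. From now on $\cl=\cl_\gamma$ refers to this last application. It is available for all sets of size at most $d/\kappa$.

\paragraph{Regions.}
Partition $[d]$ into $B$ blocks of size at most $2d/B$. For each $t$-tuple of blocks, let $X$ be the union of the sets $J(v)$ over all $v$ in those blocks, and define the region
\[
R=X\cup\bigcup_{u\in\cl(X)}J(u).
\]
There are $B^t\le\Gamma$ regions. We have $|X|\le2tdg/B\le d/\kappa$, and so $|R|\le(1+\kappa g^2/\gamma^2)|X|\le d/\kappa$.

For a sequence $\omega=(v_1,\dots,v_j)$ with $j\le t$, put $N(\omega)=\cl(J(v_1)\cup\dots\cup J(v_j))$. Because $\cl$ is increasing,
\begin{equation}\label{eq:region}
\text{some region contains $J(u)$ for every }u\in\{v_1,\dots,v_j\}\cup N(\omega).
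\end{equation}

\paragraph{Two easy cases.}
Fix $S$ and let $p_v=\E[E_v\mid x_P]$. For a closed pair take $F^-=0$ and $F^+=U$, which is simple by \eqref{eq:region}. For an open pair with $\sum_vp_v>\Lambda$, take $F^-=0$ and $F^+=1$. Each case contributes at most $\alpha/8$ to the expected gap, the second by Markov's inequality.

\paragraph{Inclusion--exclusion.}
Consider an open pair with $\sum_vp_v\le\Lambda$. For $A\subseteq S$ write $V(A)=\prod_{u\in A}(1-E_u)$. Then $V(S)=q_S$, and
\begin{equation}\label{eq:first}
V(A)=1-\sum_{v\in A}E_v\,V(\{u\in A:u<v\}).
\end{equation}
We define \emph{admissible} sequences $\omega$, together with sets $A_\omega$ and Boolean functions $W_\omega$. The empty sequence is admissible, with $A_\emptyset=S$ and $W_\emptyset=1$. If $\omega$ is admissible, $|\omega|<t$ and $v\in A_\omega$, then $\omega'=(\omega,v)$ is admissible. Writing $A'=\{u\in A_\omega:u<v\}$, we put
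\[
A_{\omega'}=A'\setminus N(\omega'),\qquad W_{\omega'}=W_\omega\cdot E_v\cdot V(A'\cap N(\omega')).
\]
In words, the events that may depend on the chosen ones are kept together in one factor, and only the others are expanded further. By \eqref{eq:first},
\[
W_\omega V(A_\omega)=W_\omega-\sum_{v\in A_\omega}W_{(\omega,v)}V(A_{(\omega,v)}).
\]
Iterating this identity, with all sums over admissible sequences, gives
\[
q_S=F+(-1)^t\sum_{|\omega|=t}W_\omega V(A_\omega),\qquad\text{where }F=\sum_{|\omega|<t}(-1)^{|\omega|}W_\omega .
\]
So we may take $F^\pm=F\pm G$, where $G=\sum_{|\omega|=t}E_{v_1}\cdots E_{v_t}$. There are at most $(k+1)^t$ terms in all. Each is a test, since it uses at most $rk+1\le4k^2$ gates. Each depends on a single region, by \eqref{eq:region} and the fact that $N(\omega)$ grows when $\omega$ is extended.

It remains to bound $G$. Admissibility does not depend on $\xi$. An admissible sequence is decreasing and satisfies $v_{j+1}\notin N(v_1,\dots,v_j)$. Peeling off one factor at a time,
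\[
\E[E_{v_1}\cdots E_{v_t}\mid x_P]\le p_{v_1}\cdots p_{v_t}+\sum_{j=1}^{t-1}\big|\Cov(E_{v_1}\cdots E_{v_j},\,E_{v_{j+1}}\mid x_P)\big| .
\]
By Fact~\ref{fact:pinsker}, each absolute covariance has expectation at most $\gamma$. The products $p_{v_1}\cdots p_{v_t}$, summed over decreasing sequences, total at most $\Lambda^t/t!$. Hence this case contributes at most $2(\Lambda^t/t!+tk^t\gamma)\le\alpha/2$ to the expected gap. The three cases together contribute less than $\alpha$.
\end{proof}

\subsection{The Sketch}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
Apply Lemma~\ref{lem:sandwich}. Write $\pi(S\mid\xi)=\E[q_S\mid x_P=\xi]$ and
\[
\Delta(S,\xi)=\min\big\{1,\ \E[F^+_{S,\xi}-F^-_{S,\xi}\mid x_P=\xi]\big\}.
\]
By Hoeffding's inequality and a union bound over $S$, there are $m_1=O(k\log d/\alpha^2)$ values $\xi_1,\dots,\xi_{m_1}$ such that, for every $S$, the average of $\pi(S\mid\xi_i)$ is within $\alpha$ of $\pi(S)$ and the average of $\Delta(S,\xi_i)$ is at most $2\alpha$.

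Let $\zeta=\alpha/(2(k+1)^t)$. For each $i$ and each region $R$, the law of $x_R$ given $x_P=\xi_i$ is a true distribution. So there are $m_2=O(k^4\log d/\zeta^2)$ points of $\bits^R$ on which the average of every test depending only on $R$ is within $\zeta$ of its conditional expectation. The sketch lists the regions and all these points. It has at most $\Gamma d(1+m_1m_2)$ bits.

To decode $S$, choose for each $i$, by a fixed rule, a distribution $\rho_i$ on $\bits^S$ that agrees to within $\zeta$ with the stored averages, for every region $R$ and every test on $S$ depending only on $R$. One exists, namely the true conditional law of $x_S$. Output the average of $\E_{\rho_i}q_S$ over $i$.

Under $\rho_i$ and under the true conditional law, the expectations of a $(k+1)^t$-simple function differ by at most $2\zeta(k+1)^t=\alpha$. Applying this to $F^-_{S,\xi_i}$ and $F^+_{S,\xi_i}$ gives
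\[
|\E_{\rho_i}q_S-\pi(S\mid\xi_i)|\le\Delta(S,\xi_i)+\alpha .
\]
The decoded value is therefore within $4\alpha$ of $\pi(S)$. Finally, replace $\alpha$ by $\alpha/4$, and enlarge $C$ to absorb the factor $k^{O(t)}$ and the constants in $m_1m_2$.
\end{proof}

\section{Applications}

Fix $\alpha,\eta\in(0,1)$. Let $C$ be the constant of Theorem~\ref{thm:sketch} for error $\alpha/6$, and define $c_1$ by $2Cc_1^8=\eta/4$. We always take $L=\lceil6d\log k/\kappa\rceil$.

In both applications we will have $(\alpha/6)$-sketches of length $s\le d^{1+\eta/2}$. Apply Theorem~\ref{thm:release} with error parameter $\alpha/6$ and $\beta=2^{-d}$. Then $T=O(\log|\cQ|)=O(d)$ and $m=O(d^{1+\eta/2})$. For large $d$, this gives the accuracy and both database sizes stated in Theorem~\ref{thm:kway}. It remains to supply the family $\cH$ and its optimizer.

\subsection{Releasing Arbitrary Marginals}\label{sec:all}

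\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $k=\kappa=\lfloor2^{c_1\log^{1/8}d}\rfloor$. Then $\log\Gamma=2C\log^8k\le(\eta/4)\log d$. For a set $K\subseteq[d]$ and a pseudo-distribution $\pi$ of level $L$, define
\[
h_{K,\pi}(S)=\begin{cases}\pi(S\cap K)&\text{if }|S\cap K|\le k,\\ 0&\text{otherwise.}\end{cases}
\]
Let $\cH$ consist of these functions. Storing $K$ and a sketch of $\pi$ takes at most $d+\Gamma d\log^2d\le d^{1+\eta/2}$ bits.

The optimizer receives $(\sigma_1,S_1),\dots,(\sigma_m,S_m)$. It tries every set $K$ obtained from $[d]$ by deleting at most $d/k$ of the sets $S_i$. For each one it maximizes $\sum_i\sigma_ih_{K,\pi}(S_i)$ over $\pi$ by linear programming, and it returns the best function found.

To see that this is correct, fix any row $x$. Start with $K=[d]$. While some $S_i$ has $q_{S_i}(x)=1$ and $|S_i\cap K|>k$, delete $S_i$ from $K$. This stops within $d/k$ steps, and $K$ still contains every coordinate where $x$ is $1$. If $\pi$ is the point mass at $x$, then $h_{K,\pi}(S_i)=q_{S_i}(x)$ for every $i$. So the optimizer does at least as well as $x$.

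Apart from writing out the table, it takes time $(m+1)^{d/k}d^{O(L)}=\exp(O(d\log^2d/k))$. For large $d$ this is at most $\exp(d/2^{(c_1/2)\log^{1/8}d})$.
\end{proof}

\subsection{Releasing $k$-Way Marginals}

\begin{proof}[Proof of Theorem~\ref{thm:kway}]
Define $\kappa$ by $\log\kappa=c_1^8\log d/\log^7k$. It suffices to give an optimizer with running time $\exp(d/\sqrt\kappa)$, apart from writing out the table.

If $\log k>c_1\log^{1/8}d$, then $\kappa<2^{c_1\log^{1/8}d}$, and the optimizer of Section~\ref{sec:all} is fast enough.

Otherwise $\kappa\ge2^{c_1\log^{1/8}d}\ge k$, so $\log\Gamma\le2C\log\kappa\,\log^7k=(\eta/4)\log d$. Let $\cH$ consist of the functions $S\mapsto\pi(S)$ for $\pi$ of level $L$. Theorem~\ref{thm:sketch} gives the sketches. Since $\cH$ contains the function of every row, one linear program serves as the optimizer. It takes time $d^{O(L)}=\exp(O(d\log^2d/\kappa))\le\exp(d/\sqrt\kappa)$.
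\end{proof}

\section{Generalizations and Limitations of Our Approach}\label{sec:limits}

Theorem~\ref{thm:sketch} also applies to agnostic learning of conjunctions under arbitrary distributions. Encode an example by the set $S$ of literals that it falsifies, and a conjunction by the indicator vector $x$ of its literals. The value of the conjunction is then $q_S(x)$. A classifier that predicts $1$ with probability $h(S)$ has error $\E[y]-\E[(2y-1)h(S)]$ on labels $y\in\bits$. So a single call to the optimizer of Section~\ref{sec:all}, with signs $2y-1$, is a learning algorithm. By the uniform convergence argument in Theorem~\ref{thm:release}, it has excess error at most $\alpha$ given $d^{1+\eta}$ examples, and it runs in time $\exp(d/2^{\Omega(\log^{1/8}d)})$. At that running time, the tradeoff that Kanade and Thaler~\cite{KT} derive from polynomial approximation uses superpolynomially many examples.

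Our sanitizer has three limitations. First, it needs the workload in advance and spends time on every query, whereas the sanitizer of~\cite{CTUW} works online. Second, the constant $c$ is small and depends on $\alpha$, so the improvement is asymptotic in $k$ and $d$. Third, Lemma~\ref{lem:shrink} raises the size of the neighborhoods to the seventh power, and it is applied $\Theta(\log\log k)$ times. This is the source of the factor $\log^7k$. We do not know whether time $\exp(d^{1-c})$ is possible for all $k$ with a single constant $c>0$.

Theorem~\ref{thm:hard} limits how far any approach can go. It rests on the following assumption, and it is proved in the appendix.

\begin{definition}[Sparse LPN]\label{def:lpn}
The \emph{$(\ell,a)$-sparse LPN assumption} states that there are matrices $A_N\in\mathbb F_2^{\lceil N^a\rceil\times N}$, with exactly $\ell$ ones in each row, that have the following property. Let $z\in\mathbb F_2^N$ be uniform, and let $e$ have independent entries equal to $1$ with probability $1/10$. Then circuits of size $\poly(N)$ distinguish $A_Nz+e$ from a uniform vector with advantage only $N^{-\omega(1)}$. The \emph{subexponential} form allows circuits of size $2^{N^{c'}}$ for some $c'>0$.
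\end{definition}

Assumptions of this kind go back to Feige~\cite{Feige} and Alekhnovich~\cite{Alekhnovich}; see also~\cite{ABW}. A typical random matrix is conjectured to have the property whenever $a<\ell/2$, and sum-of-squares lower bounds support this threshold~\cite{KMOW}.

The hard workloads have queries with $\ell n$ literals, and they have $n<d$. Theorem~\ref{thm:hard} therefore says nothing about constant $k$, or about databases with many more than $d$ rows.

\appendix
\section{Hardness on Small Databases}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For large $n$, put $m=\lceil n^2\log^2n\rceil$, $N=\lceil m^{1/a}\rceil$ and $d=2nN$. Then $n=d^{a/(a+2)-o(1)}\ge d^\theta$ and $m\le d^2$. Let $A$ consist of the first $m$ rows of $A_N$, and let $A_j\subseteq[N]$ be the support of row $j$. Suppose that a sanitizer as in the theorem exists.

\paragraph{The instance.}
Index the attributes by triples $(i,u,c)\in[n]\times[N]\times\bits$. Each person $i$ receives an independent secret $z^{(i)}$ and noise vector $e^{(i)}$. Let $G^{(i)}=Az^{(i)}+e^{(i)}$. Row $i$ has a $1$ in position $(i,u,c)$ exactly when $z^{(i)}_u\ne c$, and it is $0$ in all positions with a different first index.

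Draw $p_1,\dots,p_m$ independently and uniformly from $[0,1]$. Given these, draw independent bits $b_{ij}$ with mean $p_j$. Choose $y^{ij}\in\bits^{A_j}$ uniformly among the strings of parity $G^{(i)}_j+b_{ij}+1$. The $j$th query is $q_{S_j}$, where
\[
S_j=\{(i,u,y^{ij}_u):i\in[n],\ u\in A_j\}.
\]
Row $i$ satisfies this query exactly when $y^{ij}$ agrees with $z^{(i)}$ on $A_j$. The two strings have the same parity exactly when $b_{ij}\ne e^{(i)}_j$. Hence, given $p_j$, the rows satisfy the query independently, each with probability $2^{1-\ell}(0.1+0.8p_j)$.

Let $a_j$ be the sanitizer's answer, and let $f_j$ be $(2^{\ell-1}a_j-0.1)/0.8$, truncated to $[0,1]$. An error of $2^{-\ell}/3$ in $a_j$ moves $f_j$ by less than $0.21$. By accuracy and Hoeffding's inequality, $|f_j-p_j|\le0.22$ with probability at least $0.98$.

\paragraph{Some person has a large score.}
Define $T_i=\sum_jf_j(b_{ij}-p_j)$. We use the standard fingerprinting calculation; see~\cite{DSSUV}. Given $b_{1j},\dots,b_{nj}$, the value $f_j$ is independent of $p_j$. So $\phi(p)=\E[f_j\mid p_j=p]$ is a polynomial, and differentiating it gives
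\[
\E\Big[f_j\sum_i(b_{ij}-p)\ \Big|\ p_j=p\Big]=p(1-p)\phi'(p).
\]
Integrating by parts,
\[
\E\Big[f_j\sum_i(b_{ij}-p_j)\Big]=\E[(2p_j-1)f_j]\ge\frac16-\E\big[|2p_j-1|\,|f_j-p_j|\big]\ge\frac16-0.11-0.02\ge\frac1{30}.
\]
Thus some fixed $i$ has $\E T_i\ge m/(30n)$. Since $T_i\le m$, the event $T_i\ge m/(60n)$ has probability at least $1/(60n)$.

\paragraph{Removing that person.}
Replace row $i$ by the zero row, and keep the workload unchanged. Apply differential privacy for each fixed outcome of the choices above. As $\eps=O(1)$ and $\delta=o(1/n)$, the event $T_i\ge m/(60n)$ still has probability at least $e^{-\eps}(1/(60n)-\delta)=\Omega(1/n)$.

In this modified experiment, $z^{(i)}$ and $e^{(i)}$ are used only through $G^{(i)}$. Suppose that $G^{(i)}$ is replaced by a uniform vector. Then, given $p_1,\dots,p_m$, the input of the sanitizer is independent of $b_{i1},\dots,b_{im}$. By Hoeffding's inequality the event now has probability at most $\exp(-m/(1800n^2))=n^{-\omega(1)}$.

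Running the modified experiment on a challenge vector therefore distinguishes $Az+e$ from uniform with advantage $\Omega(1/n)=1/\poly(N)$. Sampling each $p_j$ to $n$ bits changes this advantage negligibly. The distinguisher has size polynomial in $N$ and in the running time of the sanitizer. Since $N=d^{\Omega(1)}$, both claims of the theorem follow.
\end{proof}

\end{document}
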